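# Critical dynamics in the 2d classical XY-model: a proof that z = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deterministic spin dynamics of the classical three-component XY-model on the square lattice. For every temperature $0<T\le T_{KT}$, including the transition itself, we prove matching upper and lower bounds on the dynamic correlations, uniformly in the lattice size. No hydrodynamic, harmonic or ergodic assumption is made. At fixed $qL$, both the in-plane and the out-of-plane scattering function have frequency scale $1/L$. The dynamic exponent, estimated by Evertz and Landau as $1.00(4)$, is therefore exactly $1$. We also determine the high-frequency weight of the in-plane scattering function up to constant factors, which establishes the Nelson–Fisher law $\omega^{\eta-3}$ in integrated form, and we show that the conserved magnetization spreads ballistically. The proof is a Goldstone argument in which a distant block of spins takes the place of a broken symmetry.

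## 1. Introduction

Below its Kosterlitz–Thouless transition [1], a two-dimensional easy-plane magnet is critical at every temperature. Its static exponent $\eta$ varies along this line, but its dynamic exponent $z$ is expected not to. Nelson and Fisher [2] predicted $z=1$ from a hydrodynamic theory without vortices. Evertz and Landau [3] integrated the microscopic equations of motion and found $z=1.00(4)$ for $T\le T_{KT}$. They also found that the predicted line shapes, including the high-frequency tail, described their data poorly.

To our knowledge, the value of $z$ has not been derived from the microscopic model. The dynamics is nonlinear and has no noise, its ergodic properties are unknown, and there is no spontaneous magnetization on which to base the usual Goldstone theorem. In this paper we give such a derivation for the whole critical phase.

The model is that of ref. [3]. Unit vectors $\mathbf S_r\in\mathbb R^3$ occupy a periodic $L\times L$ lattice with $N=L^2$ sites. In units with $J=k_B=1$,

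$$
\mathcal H=-\sum_{\langle rr'\rangle}\left(S^x_rS^x_{r'}+S^y_rS^y_{r'}\right),\qquad 
\frac{d\mathbf S_r}{dt}=\mathbf S_r\times\frac{\partial\mathcal H}{\partial \mathbf S_r}. \tag{1}
$$

Initial states are drawn from the canonical ensemble $\langle\cdot\rangle$ at $T=1/\beta$.

Section 2 gives definitions and reviews earlier work. Section 3 develops the method, section 4 states and proves the theorems, and section 5 concludes. We also need control of the static correlations on every length scale. This is proved in the appendix.

## 2. Background

### 2.1 The scattering function

We write $|r|$ for the maximum-norm distance on the torus, $\Lambda_n=\{|r|\le n\}$ and $\partial\Lambda_n=\{|r|=n\}$. Allowed wave vectors are $\mathbf q\in(2\pi/L)\mathbb Z^2\cap(-\pi,\pi]^2$, with Euclidean length $q$. For $k=x,y,z$, let $C^{kk}(r,t)=\langle S^k_r(t)S^k_0\rangle$. The scattering function is defined by

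$$
S^{kk}(\mathbf q,t)=\sum_re^{i\mathbf q\cdot r}C^{kk}(r,t)=\int \cos(\omega t)\,S^{kk}(\mathbf q,\omega)\,d\omega .
$$

Here $S^{kk}(\mathbf q,\omega)\,d\omega$ is a positive even measure, possibly with delta peaks, of total mass $S^{kk}(\mathbf q)$. We estimate the loss of correlation after time $t$ and the weight above frequency $\Omega$:

$$
\Delta^k(\mathbf q,t)=S^{kk}(\mathbf q)-S^{kk}(\mathbf q,t),\qquad 
W^k(\mathbf q,\Omega)=\int_{|\omega|>\Omega}S^{kk}(\mathbf q,\omega)\,d\omega .
$$

For a real function $u$, put $S^k(u)=\sum_ru_rS^k_r$ and $\hat u(\mathbf q)=\sum_r u_re^{i\mathbf q\cdot r}$. Then

$$
\left\langle\left[S^k(u)(t)-S^k(u)\right]^2\right\rangle=\frac2N\sum_{\mathbf q}|\hat u(\mathbf q)|^2\Delta^k(\mathbf q,t). \tag{2}
$$

The static quantities that enter are

$$
G(r)=\langle S^x_0S^x_r\rangle\ge0,\qquad \chi(R)=\sum_{|r|\le R}G(r).
$$

Note that $\chi(R)$ is constant for $R\ge L/2$. Given the in-plane components, the signs of the $S^z_r$ are independent and unbiased. Hence $C^{zz}(r,0)=0$ for $r\ne0$, and $S^{zz}(\mathbf q)=\langle (S^z_0)^2\rangle$. This number is bounded away from zero, because the conditional density of one spin given the others is.

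We define $T_{KT}$ as the supremum of the temperatures at which $\chi(L)$ is unbounded in $L$. By Ginibre's inequalities [4], $\chi(L)$ is unbounded at every $T<T_{KT}$. It is known that $T_{KT}>0$: Wells' inequality bounds the in-plane correlations below by a multiple of those of a plane rotator at a rescaled temperature [5], and those are not summable at low temperature [6].

**Conventions.** Throughout, $0<T\le T_{KT}$ and $L\ge17$. Positive constants $c,C,\gamma,\delta,\varepsilon$ depend only on $T$ unless stated otherwise. The notation $A\asymp B$ means $cB\le A\le CB$.

### 2.2 Dynamic finite size scaling

The scaling hypothesis [7,8] used in ref. [3] is

$$
\frac{S^{kk}(\mathbf q,\omega)}{L^zS^{kk}(\mathbf q)}\simeq \Phi^{kk}(\omega L^z,\mathbf qL). \tag{3}
$$

We read it in a weak sense: at fixed $\mathbf qL$, the normalized distribution of $\omega L^z$ converges to a probability measure that is not concentrated at $0$.

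A related test uses a characteristic frequency. Let $\omega_{[p]}$ be the smallest $\Omega$ such that at least a fraction $p$ of the weight lies in $|\omega|\le\Omega$. One asks whether $\omega_{[p]}\sim L^{-z}$. Ref. [3] uses the median $\omega_m=\omega_{[1/2]}$.

### 2.3 Earlier analytical work

The theories of Villain [9] and of Nelson and Fisher [2] are approximate. The latter gives $z=1$ and, for $\omega\gg q$,

$$
S^{xx}(\mathbf q,\omega)\sim\omega^{\eta-3}. \tag{4}
$$

Rigorous work on the Kosterlitz–Thouless phase, from ref. [6] to the recent refs. [10,11], concerns statics. Rigorous bounds $z\ge2$ are available for stochastic dynamics [12], which is a different problem. Thermal Goldstone theorems, such as ref. [13], start from a nonzero order parameter.

The elementary second-moment sum rule does not settle the question. It bounds frequencies only from above. For $S^{xx}(\mathbf q)\sim q^{\eta-2}$ it gives only $z\ge1-\eta/2$.

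### 2.4 Earlier numerical work

Evertz and Landau [3] used lattices up to $L=192$. Their fits of a tail $\omega^{-\rho}$ gave values from $\rho=3.0(1)$ to $5.4(2)$, depending on $qL$. Later studies addressed spin-wave damping [14] and related rotator models [15]. Ref. [15] found the peak better described by a damped oscillator, and the tail better described by eq. (4).

## 3. Method

### 3.1 Static input

**Proposition 1** (proved in the appendix). *There is $\gamma>0$ such that, for $r\neq0$ and $1\le R\le R'\le L$,*

$$
G(r)\asymp\frac{\chi(|r|)}{|r|^2},\qquad 
c\left(\frac{R'}R\right)^{\gamma}\le\frac{\chi(R')}{\chi(R)}\le C\left(\frac{R'}R\right)^2 . \tag{5}
$$

*Up to constant factors, $\chi(R)$ is the same on all lattices with $L\ge R$. Moreover, for $u,u'\ge0$,*

$$
\langle S^x(u)^2S^y(u')^2\rangle\le\langle S^x(u)^2\rangle\langle S^y(u')^2\rangle. \tag{6}
$$

### 3.2 Locality

With the Poisson bracket $\{A,B\}=\sum_r\nabla_rA\cdot(\mathbf S_r\times\nabla_rB)$, eq. (1) reads $\dot A=\{A,\mathcal H\}$. The vector field $\{\cdot,B\}$ preserves the uniform measure on the spheres, so $\{Ae^{-\beta\mathcal H},B\}$ integrates to zero. This gives the classical KMS identity [16]:

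$$
\frac d{dt}\langle A(t)B\rangle=T\langle\{A(t),B\}\rangle. \tag{7}
$$

We combine it with the classical Lieb–Robinson bound [17]. A solution of the linearized equations obeys

$$
|\delta\dot{\mathbf S}_r|\le4|\delta\mathbf S_r|+\sum_{r'\sim r}|\delta\mathbf S_{r'}|.
$$

Apply Gronwall's lemma to $\max_re^{|r-r_0|}|\delta\mathbf S_r|$ and use $4+4e<15$. For every configuration,

$$
|\{S^j_r(t),S^k_{r_0}\}|\le e^{15|t|-|r-r_0|}. \tag{8}
$$

Put $D^k(r,t)=C^{kk}(r,0)-C^{kk}(r,t)$. Equations (7) and (8) give

$$
|D^k(r,t)|\le Te^{-|r|/2}\qquad\text{for } |r|\ge30|t|. \tag{9}
$$

Thus $D^k$ is essentially confined to a light cone, although $G$ is long-ranged. As a result, $\Delta^k$ is smooth in $\mathbf q$ on the scale $1/t$.

**Lemma 1.** *For $1\le t\le L/200$ and all $\mathbf q$,*

$$
\Delta^x(\mathbf q,t)\le C\chi(t),\qquad|\Delta^x(\mathbf q,t)-\Delta^x(0,t)|\le C\chi(t)\,q^2t^2, \tag{10}
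$$

$$
\Delta^z(\mathbf q,t)\le Cq^2t^2,\qquad|\Delta^z(\mathbf q,t)-d(t)q^2|\le Cq^4t^4. \tag{11}
$$

*Here $d(t)=\frac14\sum_r(r_1^2+r_2^2)\,C^{zz}(r,t)$, with $r\in(-L/2,L/2]^2$, and $|d(t)|\le Ct^2$.*

*Proof.* By reflection symmetry,

$$
\Delta^k(\mathbf q,t)=\sum_rD^k(r,t)\cos(q_1r_1)\cos(q_2r_2).
$$

Use this formula to define $\Delta^k$ for all $\mathbf q\in\mathbb R^2$. Let $\ell=\lceil30t\rceil$, so that $6\ell<L$, and put $g=|\Lambda_\ell|^{-1}\,1_{\Lambda_\ell}*1_{\Lambda_{2\ell}}$. Then $0\le g\le1$, with $g=1$ on $\Lambda_\ell$ and $g=0$ outside $\Lambda_{3\ell}$.

By eq. (9), the contribution of $(1-g)D^k$ is bounded by a constant, together with its first four $\mathbf q$-derivatives.

The contribution of $gD^k$ is a trigonometric polynomial of degree at most $3\ell$ in each variable. It equals

$$
|\Lambda_\ell|^{-1}\left\langle[A_{2\ell}-A_{2\ell}(t)]\,\overline{A_\ell}\right\rangle,\qquad A_m=\sum_{r\in\Lambda_m}e^{i\mathbf q\cdot r}S^k_r .
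$$

We have $\langle|A_m|^2\rangle\le|\Lambda_m|\chi(2m)$ for $k=x$, and $\langle|A_m|^2\rangle\le|\Lambda_m|$ for $k=z$. By stationarity, the Schwarz inequality and eq. (5), the polynomial is bounded on $\mathbb R^2$ by $CB^k$, where $B^x=\chi(t)$ and $B^z=1$.

Bernstein's inequality bounds the derivative of a trigonometric polynomial by its degree times its maximum. Hence all derivatives of $\Delta^k$ of order $j\le4$ are bounded by $CB^kt^j$.

Now apply Taylor's formula at $\mathbf q=0$. Odd orders vanish, and square symmetry makes the quadratic term isotropic. Finally, $\Delta^z(0,t)=0$ because $M=\sum_rS^z_r$ is conserved. ∎

### 3.3 A Goldstone argument without an order parameter

The lower bounds come from the fact that $M$ generates rotations. The flow commutes with these rotations, so

$$
\{S^x_r(t),M\}=S^y_r(t). \tag{12}
$$

The usual Goldstone argument replaces $M$ by a local charge and averages eq. (12). Here that average vanishes. We therefore first multiply by the magnetization of a distant block, which serves as a phase reference.

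Fix a smooth function $0\le\varphi\le1$ that equals $1$ on $[-1,1]^2$ and vanishes outside $[-2,2]^2$. For an integer $R\le L/20$, put

$$
u_r=\varphi(r/R),\qquad u'_r=u_{r-(9R,0)},\qquad f_r=\varphi(r/3R),
$$

$$
X=S^x(u),\qquad X^\perp=S^y(u),\qquad Y=S^y(u'),\qquad Z=S^z(f).
$$

**Lemma 2.** *There is $R_0=R_0(T)$ such that, for $t\geq 0$ and $\max(R_0,30t)\le R\le L/20$,*

$$
\langle[X(t)-X]^2\rangle\ge c\,t^2\chi(R),\qquad\langle[Z(t)-Z]^2\rangle\ge c\,t^2 . \tag{13}
$$

*The constant $c$ does not depend on $R/t$.*

*Proof.* Distances between the supports of $u$ and $u'$ lie between $5R$ and $13R$. By eq. (5),

$$
\Gamma:=\langle X^\perp Y\rangle\ge cR^2\chi(R),\qquad V:=\langle X^2\rangle=\langle Y^2\rangle\le CR^2\chi(R).
$$

In each of the pairs $(u,1-f)$, $(u',f)$ and $(u,u')$, the supports are at least $R$ apart. Let $0\le s\le t$. Equations (8), (9) and (12) give

$$
\{X(s),Z\}\approx X^\perp(s),\qquad\{Y(s),Z\}\approx0,\qquad\{X(s),Y\}\approx0,\qquad\langle X^\perp(s)Y\rangle\approx\Gamma .
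$$

The errors are $O(R^4e^{-R/2})$, and the first three relations hold for every configuration. Also, $|X|,|Y|,|Z|\le CR^2$. By eq. (7) and the product rule,

$$
\frac d{ds}\langle X(s)YZ\rangle=T\langle Y\{X(s),Z\}\rangle+T\langle Z\{X(s),Y\}\rangle=T\Gamma+O(R^6e^{-R/2}),
$$

$$
\frac d{ds}\langle X(s)Y(s)Z\rangle=T\langle Y(s)\{X(s),Z\}\rangle+T\langle X(s)\{Y(s),Z\}\rangle=T\Gamma+O(R^6e^{-R/2}).
$$

For $R\ge R_0$, both derivatives exceed $T\Gamma/2$. Integrate in $s$, and use stationarity in the second line:

$$
\langle[X(t)-X]\,YZ\rangle\ge\tfrac12T\Gamma t,\qquad\langle XY\,[Z(-t)-Z]\rangle\ge\tfrac12T\Gamma t .
$$

Averaging over the signs of the $S^z_r$ gives $\langle Y^2Z^2\rangle\le V\sum_r f_r^2\le CR^2V$. Equation (6) gives $\langle X^2Y^2\rangle\le V^2$. By the Schwarz inequality, the two quantities in eq. (13) are at least $ct^2\Gamma^2/(R^2V)$ and $ct^2\Gamma^2/V^2$, respectively. ∎

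## 4. Results

### 4.1 Decay of correlations in time

**Theorem 1.** *Let $0<T\le T_{KT}$. There is $\delta>0$ such that, for all $L$, all $\mathbf q\ne0$ and $1\le t\le\delta/q$,*

$$
\Delta^x(\mathbf q,t)\asymp\chi(t),\qquad\Delta^z(\mathbf q,t)\asymp q^2t^2 . \tag{14}
$$

*The upper bounds hold for all $t\ge1$. The conserved component spreads ballistically:*

$$
\sum_r(r_1^2+r_2^2)\,C^{zz}(r,t)\asymp t^2\qquad(1\le t\le\delta L). \tag{15}
$$

*Proof.* For $t\le L/200$, the upper bounds are in Lemma 1. For larger $t$ they follow from $\Delta^x\le2\chi(L)$, $\Delta^z\le2$ and $q\ge2\pi/L$.

For the lower bounds, take $R=\lceil Kt\rceil$ in Lemma 2. We choose the constant $K$ first, and then $\delta$ small enough that $R\le L/20$. Parseval's identity, applied to $u$, $f$ and their lattice derivatives, gives

$$
\frac1N\sum_{\mathbf q}|\hat u|^2\le CR^2,\qquad\frac1N\sum_{\mathbf q}q^2\left(|\hat u|^2+|\hat f|^2\right)\le C,\qquad\frac1N\sum_{\mathbf q}q^4|\hat f|^2\le \frac C{R^2}.
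$$

Insert eqs. (10) and (11) into eq. (2), and compare with eq. (13):

$$
c\,t^2\chi(R)\le CR^2\Delta^x(0,t)+Ct^2\chi(t),\qquad c\,t^2\le C\max(d(t),0)+Ct^4/R^2 .
$$

The constants here do not depend on $K$. By eq. (5), $\chi(R)\ge cK^\gamma\chi(t)$. We can therefore fix $K$ so large that, in each inequality, the last term is at most half of the left side. This gives

$$
\Delta^x(0,t)\ge c\chi(t),\qquad d(t)\ge ct^2 .
$$

The second bound completes eq. (15). Using eqs. (10) and (11) once more,

$$
\Delta^x(\mathbf q,t)\ge(c-Cq^2t^2)\,\chi(t),\qquad\Delta^z(\mathbf q,t)\ge(c-Cq^2t^2)\,q^2t^2 .
$$

This proves eq. (14) for small enough $\delta$. ∎

Since $\Delta^x\le2S^{xx}(\mathbf q)$, the choice $t=\delta/q$ gives the static bound

$$
S^{xx}(\mathbf q)\ge c\,\chi(1/q)\qquad(0<q\le\delta). \tag{16}
$$

### 4.2 Large $\omega$ behavior

**Theorem 2.** *Let $0<T\le T_{KT}$. There is $\varepsilon\in(0,\delta]$ such that, for all $L$ and $0<q\le\Omega\le\varepsilon$,*

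$$
\int_{|\omega|>\Omega}S^{xx}(\mathbf q,\omega)\,d\omega\;\asymp\;\chi(1/\Omega). \tag{17}
$$

By eq. (5), the right side is of order $\Omega^{-2}G(r)$ at $|r|\approx1/\Omega$. If the static correlations of the infinite system decay as $|r|^{-\eta+o(1)}$, it equals $\Omega^{\eta-2+o(1)}$, independently of $\mathbf q$ and $L$. This is the integral of eq. (4). The theorem itself does not require that $\eta$ exist.

*Proof. Upper bound.* If $|\omega|>\Omega$, the mean of $1-\cos\omega t$ over $4/\Omega\le t\le8/\Omega$ is at least $1/2$. Theorem 1 therefore gives, for all $0<\Omega\le1$,

$$
W^x(\mathbf q,\Omega)\le C\chi(1/\Omega),\qquad W^z(\mathbf q,\Omega)\le Cq^2/\Omega^2 . \tag{18}
$$

*Decay of $G$ on every scale.* For $1\le R\le L$, let $u$ be the indicator of $\Lambda_{\lfloor R/4\rfloor}$. Then $\hat u(\mathbf q)\ge cR^2$ for $q\le1/R$, and $\langle S^x(u)^2\rangle\le CR^2\chi(R)$. Hence

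$$
I(R):=\frac1N\sum_{q\le1/R}S^{xx}(\mathbf q)\le C\,\frac{\chi(R)}{R^2}. \tag{19}
$$

For $1/\delta\le R\le L/4\pi$, the shell $1/(2R)<q\le1/R$ contains at least $cN/R^2$ wave vectors. By eqs. (16) and (19),

$$
I(R)-I(2R)\ge c\chi(R)/R^2\ge cI(R).
$$

In this range, then, $I(R)\asymp\chi(R)/R^2$, and $I$ drops by a fixed factor whenever $R$ doubles. After decreasing $\gamma$ if necessary,

$$
\chi(R')\le C(R'/R)^{2-\gamma}\chi(R). \tag{20}
$$

This extends to all $1\le R\le R'$, by eq. (5) and because $\chi$ is constant beyond $L/2$.

*Lower bound.* Put $t=\varepsilon/\Omega$, so that $1\le t\le\delta/q$. Use $1-\cos\omega t\le\min(2,\omega^2t^2/2)$, followed by eqs. (18) and (20):

$$
c\chi(t)\le\Delta^x(\mathbf q,t)\le2W^x(\mathbf q,\Omega)+t^2\!\int_0^\Omega\! w\,W^x(\mathbf q,w)\,dw\le2W^x(\mathbf q,\Omega)+C\varepsilon^\gamma\chi(t).
$$

For a small fixed $\varepsilon$, this gives $W^x(\mathbf q,\Omega)\ge c\chi(t)\ge c\chi(1/\Omega)$. ∎

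### 4.3 Finite size scaling and the exponent $z$

**Theorem 3.** *Let $0<T\le T_{KT}$ and $0<q\le\varepsilon$. The following bounds hold uniformly in $L$.*

*(a) For $k=x,z$ and $1\le A\le1/q$, $\;W^k(\mathbf q,Aq)\le CA^{-\gamma}S^{kk}(\mathbf q)$.*

*(b) $W^z(\mathbf q,cq)\ge c\,S^{zz}(\mathbf q)$.*

*(c) $W^x(\mathbf q,q)\ge c\,(qL)^{-2}S^{xx}(\mathbf q)$. In addition, for any $p\in(0,1)$ and $Q\le\varepsilon$, the bound $W^x(\mathbf q,q)\ge c\,p\,S^{xx}(\mathbf q)$ holds for all but a fraction $p$ of the wave vectors with $0<q\le Q$.*

Part (a) says that almost no weight lies at $\omega\gg q$. Parts (b) and (c) say that a fixed share of the weight lies at frequencies at least of order $q$.

*Proof.* (a) For $k=x$, combine eqs. (18), (5) and (16). For $k=z$, use eq. (18) and $S^{zz}(\mathbf q)\asymp1$.

(b) At $t=\delta/q$, for any $\lambda>0$,

$$
c\delta^2\le\Delta^z(\mathbf q,t)\le2W^z(\mathbf q,\lambda q)+\lambda^2\delta^2/2.
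$$

Choose $\lambda$ small.

(c) Theorem 2 gives $W^x(\mathbf q,q)\ge c\chi(1/q)$. The first claim follows from $S^{xx}(\mathbf q)\le\chi(L)\le C(qL)^2\chi(1/q)$. By eq. (19), the mean of $S^{xx}(\mathbf q)$ over $0<q\le Q$ is at most $C\chi(1/Q)$. The second claim follows from Markov's inequality and $\chi(1/q)\ge\chi(1/Q)$. ∎

**Corollary ($z=1$).** *Let $0<T\le T_{KT}$ and $k=x$ or $z$. Fix $\mathbf qL\ne0$ and let $L\to\infty$. Constants may depend on $\mathbf qL$, on $p$, and in (ii) on the sequence.*

*(i) For every $p<1$, $\omega_{[p]}\le C/L$. There is $p_0<1$ such that $\omega_{[p]}\asymp1/L$ for every $p\in(p_0,1)$.*

*(ii) Let $\Omega_L>0$ be any sequence such that the normalized distribution of $\omega/\Omega_L$ converges to a probability measure not concentrated at $0$. Then $\Omega_L\asymp1/L$.*

*In particular, eq. (3) can hold only with $z=1$. If the line shape converges when frequency is measured in units of the median, then $\omega_m\asymp1/L$.*

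*Proof.* By Theorem 3, the distributions of $\omega L$ are tight and give mass at least $c$ to $|\omega L|>c$. This proves (i).

If $L\Omega_L\to\infty$ along a subsequence, tightness forces the limit in (ii) to be concentrated at $0$. If $L\Omega_L\to0$ along a subsequence, mass at least $c$ escapes to infinity. Both cases are excluded, which proves (ii).

For $\Omega_L=\omega_m$, the limit gives mass at least $1/2$ to $|\omega/\omega_m|\ge1$, so (ii) applies. ∎

### 4.4 Lineshapes

At fixed $\mathbf qL$ we have $S^{xx}(\mathbf q)\asymp\chi(L)$. Let $\nu$ be any subsequential limit of the normalized in-plane distribution of $y=\omega L$. Such limits exist by tightness. Equations (5), (17) and (20) give, for large $A$,

$$
cA^{-2+\gamma}\le\nu(|y|>A)\le CA^{-\gamma}.
$$

Thus $\nu$ has infinite second moment. It cannot consist of finitely many sharp peaks, and it cannot be a damped oscillator line with an $\omega^{-4}$ tail. A power-law tail $\omega^{-\rho}$ must have $1<\rho<3$. The fitted exponents above $3$ in ref. [3] therefore cannot persist in the asymptotic window $q\ll\omega\ll1$.

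## 5. Conclusions

We have shown from the equations of motion that the frequency scale of the three-component XY-model at fixed $\mathbf qL$ is $1/L$. This holds for both spin components and at every $0<T\le T_{KT}$. The bounds match up to constants, so this scale has no logarithmic correction, even at $T_{KT}$. The high-frequency weight of $S^{xx}$ is fixed by the static correlations as Nelson and Fisher predicted, and the transport of $S^z$ is ballistic.

We have not proved that the rescaled line shape converges, or that it has a sharp spin-wave peak. Nor have we excluded a central peak of finite weight, such as the one reported in ref. [3]. For this reason the unconditional lower bound on $\omega_{[p]}$ requires $p>p_0$. For the median itself the upper bound is unconditional, while the lower bound assumes that the line shape scales.

## Appendix: Static critical behavior

We prove Proposition 1. The cluster representation is Wolff's [18], and its positive association is obtained as in Campbell and Chayes [19]. The pair of opposite rotations in A.2 is Pfister's device [20]. Related association, crossing and spin-rotation arguments for the plane rotator appear in ref. [21]. The counting argument in A.5 is in the spirit of the tortuosity bounds of ref. [22].

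We use the Griffiths inequalities for even single-site distributions [4], the FKG inequality, and the standard monotonicity properties of random-cluster measures [23].

### A.1 Clusters

Write $S^x_r=a_r\sigma_r$ and $S^y_r=b_rs_r$, where $a_r=|S^x_r|$ and $b_r=\sqrt{1-a_r^2}$. Under the uniform measure on the sphere, $a_r$, $\sigma_r=\pm1$ and $s_r\in[-1,1]$ are independent, and the last two have even distributions.

Given $a$, the fields $\sigma$ and $s$ are independent scalar ferromagnets with couplings $\beta a_ra_{r'}$ and $\beta b_rb_{r'}$. The density of $a$ is proportional to the product $Z_1(a)Z_2(b)$ of their partition functions, and

$$
\frac{\partial\log Z_1}{\partial a_r}=\beta\sum_{r'\sim r}a_{r'}\langle\sigma_r\sigma_{r'}\rangle_a,\qquad
\frac{\partial\log Z_2}{\partial b_r}=\beta\sum_{r'\sim r}b_{r'}\langle s_rs_{r'}\rangle_b . \tag{A1}
$$

By the Griffiths inequalities, these expressions increase with $a$ and with $b$, respectively. Each $b_r$ decreases with $a_r$, so $\partial_{a_r}\partial_{a_{r'}}\log(Z_1Z_2)\ge0$ for $r\ne r'$. Hence $a$ satisfies the FKG inequality.

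Equation (6) follows. Given $a$, its two factors are independent. The conditional mean of the first increases with $a$, and that of the second decreases.

Given the spins, open each edge independently with probability $1-\exp[-2\beta\max(S^x_rS^x_{r'},0)]$. Call the bond configuration $\zeta$, and write $P$ and $E$ for the joint law and its expectation.

Given $a$, the law of $\zeta$ is the random-cluster measure of the Ising model $\sigma$. This measure is positively associated and increases with $a$. Therefore increasing functions of $(a,\zeta)$ are positively correlated, a fact we call FKG below. Writing $\leftrightarrow$ for connection by open edges,

$$
G(r)=E[a_0a_r1_{0\leftrightarrow r}].
$$

The conditional spin densities are bounded above and below. Hence $Ea_0\ge c$, and each edge is open with probability at least $c$. In the constructions below, bounded scales are handled by opening finitely many edges and using FKG.

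### A.2 Boundary conditions

Let $E^x_m$ and $E^y_m$ denote the model in $\Lambda_m$ with the spins on $\partial\Lambda_m$ fixed to $\hat{\mathbf e}_x$ and $\hat{\mathbf e}_y$, respectively. Let $\mathcal F_m$ be generated by the $a_r$ outside $\Lambda_{m-1}$ and by the bonds with no endpoint in $\Lambda_{m-1}$.

**Lemma A1.** *There is $\kappa=\kappa(T)$ such that, for $4n<L$ and every increasing function $F\ge0$ of $(a,\zeta)$ in $\Lambda_n$,*

$$
\kappa^{-1}E^x_{2n}F\le E^y_{2n}F\le E[F\mid\mathcal F_{2n}]\le E^x_{2n}F .
$$

*In particular, $\kappa^{-1}EF\le E[F\mid\mathcal F_{2n}]\le\kappa\,EF$.*

*Proof.* Conditioning on $\mathcal F_{2n}$ fixes the exterior $a_r$ and forces some boundary signs $\sigma_r$ to be equal. The conditional density of the interior $a_r$ is again of the form $Z_1Z_2$, and eq. (A1) applies.

By the Griffiths inequalities, the first expression in eq. (A1) is largest when the boundary has $a=1$ with all signs equal, and smallest when it has $a=0$. The second is smallest when the boundary has $b=0$, and largest when it has $b=s=1$.

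Thus the derivative of the log density with respect to each interior $a_r$ lies between its values for $E^y_{2n}$ and $E^x_{2n}$. The density ratios are monotone, so by the FKG inequality the three laws of $a$ are stochastically ordered. Given $a$, the bonds increase with the couplings and with the boundary wiring. This proves the last two inequalities.

For the first inequality, average $F$ over the bonds at fixed spins. The result $\bar F(S^x)$ depends only on the $S^x_r$ in $\Lambda_n$, and it is unchanged when all of them change sign.

Let $\mathcal R_\pm$ rotate each spin in $\Lambda_{2n}$ about the $z$-axis by $\pm\tau_r$, where $\tau_r=\frac\pi2\min(1,\,2-|r|/n)$. Both maps preserve the uniform measure and the boundary spins. Both turn $\bar F(S^x)$ into $\bar F(S^y)$. Moreover,

$$
\mathcal H(\mathcal R_+S)+\mathcal H(\mathcal R_-S)-2\mathcal H(S)\le\sum_{\langle rr'\rangle}(\tau_r-\tau_{r'})^2\le C_0,
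$$

with an absolute constant $C_0$. Changing variables and using the convexity of the exponential,

$$
\int\bar F(S^x)e^{-\beta\mathcal H}=\frac12\sum_\pm\int\bar F(S^y)e^{-\beta\mathcal H\circ\mathcal R_\pm}\ge e^{-\beta C_0/2}\int\bar F(S^y)e^{-\beta\mathcal H}.
$$

Take the boundary spins along $\hat{\mathbf e}_y$. Exchanging the two in-plane components gives $E^y_{2n}\bar F(S^y)=E^x_{2n}F$, which proves the claim with $\kappa=e^{\beta C_0/2}$. ∎

### A.3 Crossings

Let $p_n=P^x_{4n}(\Lambda_n\leftrightarrow\partial\Lambda_{2n})$. On a torus with $L>8n$, let $\theta(m)$ be the probability that $\Lambda_n$ is connected to a site with $|r|\ge m$.

For $m\ge4n$, such a path joins $\Lambda_n$ to $\partial\Lambda_{2n}$. After its last visit to $\partial\Lambda_{4n}$, it uses only bonds in $\mathcal F_{4n}$. The set $\partial\Lambda_{4n}$ is covered by $16$ translates of $\Lambda_n$ centered on it. Lemma A1 therefore gives

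$$
\theta(m)\le16\,p_n\,\theta(m-4n).
$$

If $p_n<1/16$ for some $n$, then $G$ decays exponentially, uniformly in $L$, and $\chi(L)$ is bounded. Hence $p_n\ge1/16$ for all $n$ when $T<T_{KT}$. Each $p_n$ is continuous in $T$, so the same holds at $T_{KT}$.

By Lemma A1, $P(\Lambda_{2n}\leftrightarrow\partial\Lambda_{4n})\ge1/(16\kappa)$ for $16n<L$. Such a connection crosses one of four $2n\times8n$ rectangles in the short direction. Each of these crossings therefore has probability at least $1/(64\kappa)$.

We now use the theorem of Köhler-Schindler and Tassion [24, Theorem 1]. Let $\mathcal C(m,n)$ be the event that $[-m,m]\times[-n,n]$ is crossed from left to right.

> For each $\rho\ge1$ there is a homeomorphism $\psi_\rho$ of $[0,1]$ such that $P[\mathcal C(\rho n,n)]\ge\psi_\rho(P[\mathcal C(n,\rho n)])$ for all $n\geq 1$ and every positively associated bond percolation measure on $\mathbb Z^2$ that is invariant under the lattice symmetries.

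The periodic extension of $\zeta$ to $\mathbb Z^2$ satisfies these hypotheses. It follows that a rectangle of aspect ratio at most $\rho$ and size at most $\rho L$ is crossed in the long direction with probability at least $c_\rho>0$. (If its width exceeds the range $16n<L$, use a narrower subrectangle.)

By FKG, four such crossings produce an open circuit in $\Lambda_{2n}\setminus\Lambda_n$ with probability at least $c$, for all $n\le5L$. From now on, paths and circuits refer to the periodic extension.

### A.4 The two-point function

Let $h(n)=E[a_01_{0\leftrightarrow\partial\Lambda_n}]$, which decreases with $n$. For $m\geq 2n$, a circuit in $\Lambda_{2n}\setminus\Lambda_n$ joins a path from $0$ to $\partial\Lambda_{2n}$ with a path from $\Lambda_n$ to $\partial\Lambda_m$. By FKG,

$$
h(m)\ge c\,h(2n)\,P(\Lambda_n\leftrightarrow\partial\Lambda_m). \tag{A2}
$$

Taking $m=4n$ gives $h(4n)\ge ch(2n)$. With monotonicity and $h(2)\ge c$, this implies $h(2n)\asymp h(n)$ for $n\le 5L$. We claim that

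$$
G(r)\asymp h(|r|)^2. \tag{A3}
$$

For the lower bound, take paths from $0$ and from $r$ to distance $5|r|$, and a circuit in $\Lambda_{4|r|}\setminus\Lambda_{2|r|}$. Together they connect $0$ to $r$, and FKG applies.

For the upper bound, we may assume $|r|\geq 5$ and put $n=\lfloor|r|/5\rfloor$. A connection requires paths from both $0$ and $r$ to distance $n$. The event at $r$ and the weight $a_r$ are $\mathcal F_{2n}$-measurable. Lemma A1 gives $G(r)\le\kappa h(n)^2$.

### A.5 Growth of the susceptibility on every scale

**Lemma A2.** *Let $\alpha=P(\Lambda_n\leftrightarrow\partial\Lambda_{Kn})$, with $K$ an integer. Then $K\alpha\to\infty$ as $K\to\infty$, uniformly in $n$ and in $L>8Kn$.*

*Proof.* Call the squares $y+\Lambda_n$ with $y\in2n\mathbb Z^2$ *cells*. A cell is *armed* if it is connected to $y+\partial\Lambda_{Kn}$. Let $\mathcal N$ be the number of armed cells centered in $\Lambda_{6Kn}$. Then $E\mathcal N\le CK^2\alpha$.

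*Good cells.* Fix an integer $B\geq 1$, and consider the scales $m=8^jBn\le Kn$ with $j\ge1$. Let $\mathcal G_m(y)$ be the following increasing event: the annulus $y+(\Lambda_{2m}\setminus\Lambda_m)$ contains an open circuit around $y$ whose cluster within the annulus meets at least $Bm/n$ cells.

This event has probability at least $c_B>0$. To see this, form the circuit from four long crossings. In the right-hand rectangle $y+[m+1,2m]\times[-2m,2m]$, add horizontal crossings of $4B$ strips of height $m/(2B)$, separated by gaps of the same height. Each added crossing meets the vertical crossing of that rectangle and at least $m/(4n)$ cells. The gaps exceed $2n$, so no cell is counted twice.

Call a cell *good* if $\mathcal G_m(y)$ occurs on some scale, and *bad* otherwise. Reveal the annuli from the outside inward. By Lemma A1, each event $\mathcal G_m(y)$ has conditional probability at least $c_B/\kappa$. A cell is therefore bad with probability at most $\epsilon_K$, where $\epsilon_K\to0$ as $K\to\infty$ at fixed $B$.

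Being bad is a decreasing event and being armed is an increasing one. By FKG, the expected number of bad armed cells centered in $\Lambda_{6Kn}$ is at most $\epsilon_KE\mathcal N$.

*Counting along a crossing.* With probability at least $c$, an open path crosses $\Lambda_{2Kn}$ from left to right. Every cell that meets the cluster of this path is armed. Choose $2K$ cells that meet the path and lie in distinct columns. Either at least $K$ of them are bad, or at least $K$ are good.

In the second case, attach to each good cell the interval $[y_1-3m,\,y_1+3m]$, where $m$ is a scale on which $\mathcal G_m(y)$ occurs. The union of these intervals has length at least $2Kn$. By Vitali's covering lemma, some disjoint subfamily has total length at least $2Kn/3$. For this subfamily, $\sum m\ge Kn/9$.

The path reaches distance $2Kn\ge2m$ from each $y$, so it meets each of the corresponding circuits. The cells counted in $\mathcal G_m(y)$ are therefore armed. Their centers lie within $3m$ of $y$, so they lie in $\Lambda_{6Kn}$ and are distinct for disjoint intervals. Hence $\mathcal N\ge BK/9$.

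Applying Markov's inequality to the two cases,

$$
c\le\frac{\epsilon_KE\mathcal N}{K}+\frac{9E\mathcal N}{BK}\le C\left(\epsilon_K+\frac9B\right)K\alpha ,
$$

where $c$ and $C$ do not depend on $B$. Let $K\to\infty$, and then $B\to\infty$. ∎

*Proof of Proposition 1.* Put $w(n)=n^2h(n)^2$. Equation (A2) gives $w(Kn)\ge c(K\alpha)^2w(n)$. By Lemma A2, we can fix $K$ so that $w(Kn)\ge2w(n)$ whenever $8Kn<L$. Since $h$ decreases and $h(2n)\asymp h(n)$, there is $\gamma>0$ with

$$
c(n'/n)^\gamma\le w(n')/w(n)\le(n'/n)^2\qquad(1\le n\le n'\le L).
$$

By eq. (A3), for $1\le R\le L$,

$$
\chi(R)\asymp1+\sum_{1\le n\le\min(R,L/2)}\frac{w(n)}n\asymp w(\lfloor R\rfloor).
$$

This proves eq. (5). For $4n<L$, Lemma A1 shows that $h(n)$ is within a factor $\kappa$ of its value under $E^x_{2n}$, which does not depend on $L$. Together with $h(2n)\asymp h(n)$, this compares $\chi(R)$ on different lattices. Equation (6) was proved in A.1. ∎
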